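\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\umd}{\mathscr{G}_{n,d}}
\newcommand{\pmd}{\mathscr{P}_{n,d}}
\newcommand{\tmd}{\mathscr{T}_{n,d}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The probability that a random regular graph is not Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $3\le d<n$, we show that the probability that a random $d$-regular graph on $n$ vertices is not Hamiltonian is within a factor $1+O(1/n)$ of the probability that it is not $2$-connected. For fixed $d$, it is asymptotic to an explicit multiple of $n^{-(d+1)(d-2)/2}$. We also find the exact rate in the configuration model. This answers a question of Johnson and Paquette, who obtained the bound $O(n^{-1/3+\eps})$. As an application, we prove the conjecture of Filar, Haythorpe and Nguyen that almost all connected non-Hamiltonian cubic graphs have a bridge.
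\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\umd$ be the uniform distribution on simple $d$-regular graphs with $n$ labeled vertices. Robinson and Wormald \cite{RW92,RW94} introduced small subgraph conditioning to prove that such a graph is a.a.s.\ Hamiltonian for each fixed $d\ge3$. Growing degrees were treated in \cite{CFR,KSVW}. A closely related object is the \emph{configuration model} $\pmd$. Here each vertex carries $d$ \emph{prevertices}, and a uniformly random pairing of the $dn$ prevertices gives the edges of a pseudograph. Conditioned to be simple, this pseudograph has law $\umd$. In both models, $H_n$ denotes the number of Hamiltonian cycles.

Johnson and Paquette \cite{JP} made small subgraph conditioning quantitative. They proved that $\Pr[H_n=0]=O(n^{-1/3+\eps})$ in $\umd$ for $3\le d=o(\sqrt{\log n})$, and in $\pmd$ for $4\le d\le n^{o(1)}$, and they asked for the true rate. For large $d$, the argument of \cite{CFR} gives $O(n^{-2})$. A better power for large $d$ can be extracted from the Hamiltonicity of expanders \cite{DMMPS}, but the expansion required there fails far more often than Hamiltonicity does. For the binomial random graph, Alon and Krivelevich \cite{AK} showed that the probability of not being Hamiltonian is asymptotic to that of having a vertex of degree less than two. Our first theorem is the counterpart for regular graphs, with no restriction on the degree.

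\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that for all $3\le d<n$ with $dn$ even,
\[
\Pr_{\umd}[\text{not $2$-connected}]\le \Pr_{\umd}[H_n=0]\le\Big(1+\frac Kn\Big)\Pr_{\umd}[\text{not $2$-connected}].
\]
\end{theorem}

The proof also gives the rate explicitly.

\begin{theorem}\label{thm:rate}
For fixed $d\ge3$,
\[
\Pr_{\umd}[H_n=0]\sim\Big(1+\frac{d^3-d}{2}\Big)\frac{(d!)^{d+1}}{(d+1)!\,d^{d(d+1)/2}}\;n^{-(d+1)(d-2)/2}.
\]
If $d\to\infty$ and $d=o(n)$, then $\Pr_{\umd}[H_n=0]=(d/n)^{(1/2+o(1))d^2}$.
\end{theorem}

For example, a random cubic graph is non-Hamiltonian with probability $(\frac{26}{27}+o(1))n^{-2}$. In the configuration model, loops lead to a different exponent.

\begin{theorem}\label{thm:pairing}
There is an absolute constant $c'>0$ such that, uniformly for $4\le d\le n^{c'}$,
\[
\Pr_{\pmd}[H_n=0]\sim
\begin{cases}
\big(1+\binom d2\big)\,(d-1)!!\;n\,(dn)^{-d/2}&\text{if $d$ is even,}\\[2pt]
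d!!\;n\,(dn)^{-(d-1)/2}&\text{if $d$ is odd.}
\end{cases}
\]
\end{theorem}

\subsection{Cubic bridge graphs}
On the basis of computer enumeration, Filar, Haythorpe and Nguyen \cite{FHN} conjectured that almost all connected non-Hamiltonian cubic graphs have a bridge. A conditional partial result appears in \cite{Adv}. We prove the conjecture.

\begin{corollary}\label{cor:bridge}
Among the connected non-Hamiltonian cubic graphs on $n$ vertices, the proportion without a bridge is $O(1/n)$. This holds both for labeled graphs and for isomorphism classes.
\end{corollary}

\subsection{Local obstructions}
A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{definition}
A pseudograph $H$ of maximum degree at most $d$ is \emph{coverable} if it contains a linear forest $L$ with $\deg_L(v)\ge\deg_H(v)-d+2$ for all $v$. An \emph{obstruction} is a minimal pseudograph that is not coverable.
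\end{definition}

Coverability passes to subgraphs. If a $d$-regular pseudograph has a Hamiltonian cycle, then intersecting with that cycle shows that each subgraph on fewer than $n$ vertices is coverable. The central result of the paper is a converse that holds outside an event of stretched exponential probability.

\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ such that for all large $n$ and $3\le d\le n^c$,
\[
\Pr_{\pmd}[\text{$H_n=0$ and there is no obstruction with at most $n^c$ edges}]\le\exp(-n^c).
\]
\end{theorem}

\subsection{Resilience}
We do not use small subgraph conditioning. Instead we work in the mixed model $\tmd$ of \cite{JP}, in which a Hamiltonian cycle is planted, and we prove that its Hamiltonicity survives tampering. A.a.s., every pairing obtained by changing at most $n^{0.6}$ pairs is still Hamiltonian, unless it has a small obstruction or an atypically dense subgraph. The second moment of $H_n$ shows that this property has probability at least $1/4$ in $\pmd$. By concentration of measure, all but a stretched exponentially small fraction of pairings are within $n^{0.6}$ changes of one that has it.

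The missing edges of the planted cycle are repaired one at a time. The difficulty is greatest for $d=3$, where the rotations of P\'osa \cite{Posa} do not branch. We allow the cycle to break into $n^{0.001}$ paths while their ends are moved out of the damaged region. We then produce many versions of this system of paths and show that one of them can be closed up.

Several ideas are borrowed. Boosting a second moment bound by concentration goes back to Frieze \cite{Fri}, and applying concentration to a largest disjoint family goes back to Bollob\'as \cite{Bol88}. Rotations of linear forests are central in \cite{DMMPS}, and rotations in sparse graphs of minimum degree three were studied in \cite{FP}. The decomposition in Lemma~\ref{lem:escape} is modeled on the rake and compress operations of Miller and Reif \cite{MR}. For large $d$ we rely on the deterministic theorems of \cite{DMMPS,KLOS,Jac}.

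\subsection{Organization}
Section~\ref{sec:tools} lists the results we quote and proves two simple lemmas. Section~\ref{sec:res} proves the resilience statement and Theorem~\ref{thm:local}. Section~\ref{sec:obs} finds the most likely simple obstructions, and Section~\ref{sec:large} treats large degrees. The remaining theorems are deduced in Section~\ref{sec:proofs}. Appendix~\ref{sec:aut} contains the automorphism estimate needed for unlabeled graphs.

\subsection{Notation}
We assume throughout that $dn$ is even and, where needed, that $n$ is large. A \emph{partial pairing} is a set of disjoint pairs of prevertices. We identify it with the pseudograph formed by its edges. A loop contributes two to the degree. The \emph{excess} of $H$ is $\ex(H)=e(H)-v(H)$, the number of edges minus the number of vertices. For vertex sets, $e(S)$ and $e(S,U)$ count the edges inside $S$ and between $S$ and $U$, and $N(S)$ is the external neighborhood. We write $[a]_b=a(a-1)\cdots(a-b+1)$.

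\section{Supporting tools}\label{sec:tools}

\subsection*{Second moment}
To sample from $\tmd$, choose uniformly a set $C$ of $n$ pairs that forms a Hamiltonian cycle, and pair the other prevertices uniformly. The density of $\tmd$ with respect to $\pmd$ is $f_n=H_n/\E H_n$. By \cite[Proposition~1.9]{JP},
\begin{equation}\label{eq:second}
\E_{\pmd}f_n^2\le \frac d{d-2}+O\big(d^3/\sqrt n\big)\qquad\text{for }3\le d\le\sqrt n/\log n.
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:rate} need only the fact that $\E f_n^2\to d/(d-2)$ for fixed $d$, which is in \cite{FJMRW}.

\subsection*{Concentration}
Let $X$ be a function of a uniform pairing of at most $dn$ points. Suppose that $X$ changes by at most $2$ when two pairs are replaced by two others on the same four points. Then \cite[Theorem~2.19]{Wor} gives
\begin{equation}\label{eq:conc}
\Pr[|X-\E X|\ge t]\le2\exp(-t^2/4dn).
\end{equation}

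\subsection*{Enumeration}
Let $g_d(n)$ be the number of labeled $d$-regular graphs, and let $\lambda=d/(n-1)$. By the work of McKay, Wormald and Liebenau (see \cite{LW}), uniformly for $1\le d\le n-2$,
\begin{equation}\label{eq:enum}
g_d(n)\sim\sqrt2\,e^{1/4}\big(\lambda^\lambda(1-\lambda)^{1-\lambda}\big)^{\binom n2}\binom{n-1}d^n.
\end{equation}
Since $(1-\lambda)^{1-\lambda}\ge e^{-\lambda}$ and $(dn-1)!!\le\sqrt2(dn/e)^{dn/2}$, it follows that
\begin{equation}\label{eq:simple}
\Pr_{\pmd}[\text{simple}]=\frac{g_d(n)(d!)^n}{(dn-1)!!}\ge e^{-O(d^2)}\qquad\text{for }d\le n/2.
\end{equation}

\subsection*{Sufficient conditions for Hamiltonicity}
A graph is \emph{Hamilton-connected} if any two vertices are the ends of a Hamiltonian path. By Ore's theorem, this holds for an $m$-vertex graph of minimum degree at least $(m+1)/2$. An $m$-vertex graph with $m\ge3$ is a \emph{$\Lambda$-expander} if $|N(X)|\ge\Lambda|X|$ whenever $|X|<m/2\Lambda$, and any two disjoint sets of size at least $m/2\Lambda$ are joined by an edge.

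\begin{theorem}[{\cite[Theorem~7.1]{DMMPS}}]\label{thm:exp}
There is a constant $\Lambda\ge2$ such that every $\Lambda$-expander is Hamilton-connected.
\end{theorem}

The next statement combines the robust partition theorem \cite[Theorem~3.1]{KLOS} with the Hamilton-connectedness of robust expanders of linear minimum degree \cite[Section~6]{KLOS}.

\begin{theorem}[\cite{KLOS}]\label{thm:klos}
Let $\alpha,\xi>0$ and let $n$ be large. Every $d$-regular graph on $n$ vertices with $d\ge\alpha n$ has a partition into parts of size at least $\alpha n/2$, with at most $\xi n^2$ edges between different parts, such that each part either
\begin{enumerate}[i)]
\item induces a Hamilton-connected graph, or
\item splits into two sets that differ in size by at most $\xi n$ and each span at most $\xi n^2$ edges.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Jac}]\label{thm:jackson}
Every $2$-connected $d$-regular graph on at most $3d$ vertices is Hamiltonian.
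\end{theorem}

\subsection*{Two lemmas}

\begin{lemma}\label{lem:first}
For $m\le n/2$ and $z\ge0$, the expected number of subgraphs of $\pmd$ with $m$ edges and excess $z$ is at most $(e^2d)^m(m/n)^z$.
\end{lemma}
\begin{proof}
Put $v=m-z$. Any $m$ disjoint pairs are present with probability at most $(dn/2)^{-m}$. So the expectation is at most
\[
\binom nv\frac{(dv)^{2m}}{2^mm!}\Big(\frac2{dn}\Big)^m\le\Big(\frac{en}v\Big)^v\Big(\frac{edv}n\Big)^m\le(e^2d)^m(m/n)^z.\qedhere
\]
\end{proof}

Call a vertex of $H$ \emph{heavy} if its degree is at least $d-1$.

\begin{lemma}\label{lem:shape}
An obstruction $H$ is connected and has minimum degree at least $2$. If $d\ge4$, every edge has a heavy end. If $d=3$ and $H$ has no loop, every edge has an end of degree $3$. In both cases $e(H)\le6\ex(H)$.
\end{lemma}
\begin{proof}
Connectedness is clear. Let $uv$ be an edge, and let $L$ witness that $H-uv$ is coverable. If neither end is heavy, then $L$ also works for $H$. If $\deg_H(v)=1$, then $L$ works when $\deg_L(u)=2$, and $L+uv$ works otherwise. If $d=3$ and $u\ne v$ both have degree $2$, then $L$ works when both have degree one in $L$, and $L+uv$ works otherwise. So none of these cases occurs. Finally,
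$e(H)\le\sum_{\deg v\ge3}\deg v\le3\sum_v(\deg v-2)=6\ex(H)$.
\end{proof}

\section{Resilience of the mixed model}\label{sec:res}

In this section we fix
\[
\eps=10^{-3},\qquad\eta=3^{-6000}/12,\qquad c=\eta/400,\qquad s=n^c,
\]
and assume $3\le d\le n^c$. No attempt is made to optimize these constants. A pairing is \emph{tame} if it has no obstruction with at most $s$ edges, and every subgraph $H$ with $s<e(H)\le n^{0.99}$ has $\ex(H)\le\eta e(H)$. A pairing $P$ is \emph{resilient} if every tame pairing $P'$ with $|P\setminus P'|\le n^{0.6}$ is Hamiltonian.

\begin{proposition}\label{prop:res}
Uniformly for $3\le d\le n^c$, we have $\Pr_{\tmd}[\text{resilient}]\to1$.
\end{proposition}

Let $R$ be a partial pairing. A prevertex is \emph{free} if $R$ does not use it. A \emph{virtual edge} joins two distinct vertices without using any prevertex. A \emph{tour} over $R$ is a cycle through all $n$ vertices in which each edge belongs to $R$ or is virtual.

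A \emph{state} over $R$ is a spanning graph $L$ with edges of these two kinds, together with a set of \emph{stubs}. Stubs are prevertices not used by $L$, and we require that at every vertex the number of edges plus the number of stubs is two. Thus $L$ consists of cycles and paths, and there is one stub for each end of each path.

\subsection{Escaping to free prevertices}
Call $R$ \emph{thin} if it has no obstruction with at most $s$ edges, and every subgraph $H$ with more than $s$ edges has $\ex(H)\le\eta e(H)$.

\begin{lemma}\label{lem:escape}
Let $R$ be thin, and let $\Gamma$ be a tour over $R$ with $j\ge1$ virtual edges. By changing at most $n^\eps$ edges of $\Gamma$, we can obtain either a tour over $R$, or a state over $R$ with no cycles and with all stubs free. In either case the result has at most $j-1$ virtual edges.
\end{lemma}

\begin{proof}
\emph{Layers.} To \emph{rake} a graph is to delete all edges with an end of degree one. To \emph{compress} it is to delete all edges with both ends of degree at most two.

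Start from a subgraph of $R$ with $m>s$ edges, and rake as long as this deletes more than $\eta m$ edges. This takes at most $1/\eta$ steps. The resulting graph $H$ has at most $2\eta m$ vertices of degree one. If $e(H)>s$, then
\[
\sum_{\deg v\ge3}(\deg v-2)\le2\ex(H)+2\eta m\le4\eta m,
\]
so compressing $H$ leaves at most $12\eta m$ edges. Repeating this gives a sequence $R=R_0\supseteq\dots\supseteq R_h$ with $e(R_h)\le s$ and $h=O(\log n)$, in which each step is a rake or a compression. Since $e(R)\le n^2$, the number $h'$ of compressions satisfies $3^{h'}\le3n^{\eps/3}$.

\emph{The innermost layer.} During the proof we also allow \emph{virtual stubs}, which use no prevertex. The \emph{attachments} of a vertex are its two edges or stubs. To \emph{release} an attachment at $v$ is to delete it and, if it was an edge $vw$, to put a stub in its place at $w$. This stub is virtual if the edge was. Our states will have no cycles, and the number of virtual edges plus virtual stubs will stay at most $j-1$.

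Delete one virtual edge of $\Gamma$ and give each of its ends a non-virtual stub. Then release all attachments at the vertices of $R_h$, and insert a linear forest witnessing that $R_h$ is coverable. By the definition of coverability, the vertices of $R_h$ can be given the stubs they need on prevertices outside $R_h$. There are now at most $8s+2$ stubs, and none lies on an edge of $R_h$.

\emph{Moving outward.} Suppose that no stub lies on $R_{i+1}$. Call a prevertex or attachment \emph{low} if it does not belong to $R_i$; virtual attachments are low. Let $u$ have a stub on an edge $e=uv$ of $R_i$. We apply the first applicable rule below.
\begin{enumerate}[i)]
\item If $u$ has a low prevertex that is neither used by the state nor a stub, move the stub there. If this is impossible, then $u$ has at most one low prevertex, so $\deg_{R_i}(u)\ge d-1\ge2$.
\item Suppose that $e$ was deleted by a rake, so that $\deg_{R_i}(v)=1$. If $v$ has a stub on $e$, move it by rule~i). Both attachments of $v$ are now low. Add $e$, remove the stub at $u$, and release one of the two old attachments of $v$. If $e$ closed a cycle, we release the one on that cycle.
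\item Suppose that $e$ was deleted by a compression. As rule~i) fails, $d=3$ and the other attachment of $u$ uses its low prevertex. Also $u\ne v$, because a loop is an obstruction when $d=3$. Add $e$ and remove the stubs on it. If $v$ now has three attachments, one of them is low, and we release it. If there is a cycle, it uses the low edge at $u$. Delete that edge and put stubs on both of its prevertices.
\end{enumerate}
Each application removes a stub from $R_i$, creates only low stubs, and changes at most three edges. Only rule~iii) can increase the number of stubs, and it adds at most two. Hence we can clear $R_i$ of stubs. In doing so, the number of stubs does not grow at a rake and at most triples at a compression. After $O(hs3^{h'})=o(n^\eps)$ changes, every non-virtual stub is free.

Finally, while some path has a virtual stub, join that end by a virtual edge to an end of another path, removing two stubs. If there is no other path, close the path into a tour in the same way. This does not increase the number of virtual edges plus virtual stubs.
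\end{proof}

\subsection{Branching}
Condition on the planted cycle $C$, and label the vertices by $\mathbb Z/n\mathbb Z$ along it. Call the edges of $C$ \emph{blue} and the other $N=(d-2)n$ prevertices \emph{red}. Then $P=C\cup Q$, where $Q$ is a uniform pairing of the red prevertices. Write the red prevertices as $x=(v,i)$ with $1\le i\le d-2$, and put $x\pm1=(v\pm1,i)$.

A \emph{datum} $(D,D',\Gamma)$ consists of two partial pairings $D,D'$ of the same set of at most $2n^{0.6}$ prevertices, and a tour $\Gamma$ that has a virtual edge and has at most $n^{0.62}$ edges outside $C$. It is \emph{stuck} if all of the following hold:
\begin{itemize}
\item $D\subseteq P$, and $P'=(P\setminus D)\cup D'$ is tame;
\item $\Gamma$ is a tour over $P'$;
\item no tour over $P'$ with fewer virtual edges differs from $\Gamma$ in at most $n^{0.01}$ edges.
\end{itemize}

\begin{lemma}\label{lem:stuck}
Each datum is stuck with probability at most $\exp(-n^{0.7})$.
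\end{lemma}

The proof occupies this subsection and the next. If the conditions that $D\subseteq P$ and that $\Gamma$ is a tour over $P'$ can be met at all, they say that $Q$ contains a certain set of $O(n^{0.62})$ pairs. Condition on these pairs and regard them as exposed. We will expose further pairs of $Q$. At each moment, if $Q_1$ is the exposed set, put
\[
R=\big((C\cup Q_1)\setminus D\big)\cup D'\subseteq P'.
\]
The free prevertices are then exactly the unexposed red ones, and $Q$ pairs them uniformly.

Call a vertex \emph{dirty} if it meets $D$, $Q_1$ or $\Gamma\triangle C$, or if in some state built so far it carries a stub or meets an edge that has been changed. Other vertices are \emph{clean}. There will never be more than $n^{0.91}$ dirty vertices. As $\ex(H)\le|H\setminus C|$ for every subgraph $H$ of $R$, it follows that $R$ is thin whenever $P'$ is tame. So if $R$ ever fails to be thin, the datum is not stuck and we stop. We also stop if Lemma~\ref{lem:escape} ever returns a tour.

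A \emph{link} is an ordered pair $(x,x')$ of red prevertices at clean vertices with $x'=x\pm1$. Its blue edge belongs to every state built so far. To \emph{move} a stub $a$ along the link $(x,x')$ is to add the edge $ax$, delete the blue edge of the link, and replace the stub $a$ by $x'$.

Put $\ell=n^{1-3\eps}$. A link is \emph{central} in a state if both of its vertices are at distance at least $\ell$, measured in the state, from every end of a path. Links on cycles are central. A move along a central link creates no cycle shorter than $\ell$. Neither does joining $x'$ to another stub immediately afterwards. Indeed, a new cycle contains either the whole old cycle through the link, or a stretch of an old path from the link to one of its ends.

\begin{lemma}\label{lem:branch}
Let $T=\lceil n^{0.9}\rceil$. There is an exposure procedure that, with probability at least $1-e^{-T}$, either stops as above or produces $T$ states over $R$ with the following properties. They all have the same number $k$ of paths, with $1\le k\le n^\eps$. Their stubs are free and all distinct. Each has no cycle shorter than $\ell$, has fewer virtual edges than $\Gamma$, and differs from $\Gamma$ in $O(n^\eps\log n)$ edges.
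\end{lemma}

\begin{proof}
The procedure consists of runs. A run begins by applying Lemma~\ref{lem:escape} to $\Gamma$ and the current $R$. The resulting state, which has $k\le n^\eps$ paths, is the first generation.

To process a generation of $m$ states, treat them in turn. For a state $L$, make two copies $L^+$ and $L^-$, its \emph{children}. For each of the $2k$ stubs $a$ of $L$, expose the partner $y$ of $a$. Suppose that, just before this exposure, $(y,y+1)$ was a central link in $L^+$ and $(y,y-1)$ was a central link in $L^-$. Then move $a$ along these links in the respective children.

Otherwise, call the exposure a \emph{collision}, and discard $L$ and its children. If $y$ is a stub of another state in the generation, or of one of that state's children, discard that state and its children too. A collision thus discards at most two states of the generation. The surviving children have distinct free stubs.

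If at least $3m/2$ children survive, they form the next generation. If not, there were more than $m/8$ collisions in this generation, and we begin a new run. We succeed when a generation has at least $T$ states, and we then keep $T$ of them. This takes $O(\log n)$ generations within the run. We give up when the total number of collisions reaches $T$.

The generation sizes in a run sum to at most three times the last one. So the abandoned runs process at most $24T$ states, and the current run at most $3T$. There are therefore at most $T$ runs and $54n^\eps T$ exposures, which justifies the bound on dirty vertices. Given the past, an exposure is a collision with probability at most
\[
q=O(n^{-0.09}+n^\eps\ell/n)=O(n^{-2\eps}).
\]
We give up with probability at most $(54en^\eps q)^T\le e^{-T}$.
\end{proof}

\subsection{Joining}
Condition on an outcome of Lemma~\ref{lem:branch} that produces $T$ states, and freeze the set of clean vertices. There are $2N(1-O(n^{-0.09}))$ links and $N(1-O(n^{-0.09}))$ free prevertices. In each state, name the stubs $a_1,b_1,\dots,a_k,b_k$. Put
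\[
r_1=\dots=r_{k-1}=\lceil3\log_2n\rceil,\qquad r_k=\lceil n^{4\eps}\rceil,\qquad\rho=\sum_i r_i=O(n^{4\eps}),\qquad\mu=2^\rho N^{-k}.
\]

A \emph{joining} for a state consists of $k$ \emph{routes}. Route $i$ is a sequence of links $(x_1,x_1'),\dots,(x_{r_i},x'_{r_i})$, and its pairs are
\[
a_ix_1,\quad x_1'x_2,\quad\dots,\quad x'_{r_i}b_i.
\]
We require any two of the $\rho$ links to be at distance at least two along $C$. The joining is \emph{present} if its $\rho+k$ pairs lie in $Q$. It is \emph{successful} if adding these pairs to the state and deleting the blue edges of its links gives a tour. If some successful joining is present, then the datum is not stuck.

Each state has $(1+o(1))(2N)^\rho$ joinings, and each is present with probability $(1+o(1))N^{-\rho-k}$.

\begin{lemma}\label{lem:success}
For each state, at least a fraction $p=1/(3\sqrt{r_k})$ of the joinings are successful.
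\end{lemma}
\begin{proof}
Choose $\rho$ links independently and uniformly. They form a joining with probability $1-o(1)$. Carry out the first $k-1$ routes one move at a time. The probability that some link is not central when its turn comes is $O(k\log n\cdot k\ell/n)=o(1)$. If all are central, we obtain a state with one path and with cycles of length at least $\ell$. Each cycle contains the blue edges of at least a fraction $\ell/2n$ of all links. So the last route meets every cycle, except with probability at most $(n/\ell)\exp(-r_k\ell/2n)=o(1)$.

Condition on all this, and on the links of the last route up to order and orientation. The order and orientations remain uniform. Deleting the blue edges of these links leaves a linear forest with $r_k+1$ paths. Now add the pairs of the last route in order, starting from $a_k$. When $j$ links remain, the current end is joined to a uniform one of their $2j$ prevertices, and at most one choice closes a cycle. If this never happens, we are left with a Hamiltonian path, which the last pair closes. This has probability at least $\prod_{j=1}^{r_k}(1-1/2j)\ge1/(2\sqrt{r_k})$.
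\end{proof}

\begin{lemma}\label{lem:overlap}
Condition on a joining $\alpha$ being present. The expected number of present joinings, over all $T$ states, that share a pair with $\alpha$ is at most $(1+o(1))\mu$.
\end{lemma}
\begin{proof}
The \emph{signs} of a joining record whether $x_j'=x_j+1$ or $x_j'=x_j-1$ for each link. Given a state and signs, at most one joining $\beta$ is present. We look for it by following the routes from $a_1,\dots,a_k$ in turn, exposing pairs as needed. A newly exposed pair ends at a prescribed prevertex with probability at most $1/N'$, where $N'=N(1-O(n^{-0.09}))$.

First let $\beta$ belong to the same state as $\alpha$. Suppose that their $i$th routes have different signs, and let $j$ be the last position where they differ. Tracing back from $b_i$ shows that the two routes have the same $x'_j$. So the prevertex $x_j$ of $\beta$ is prescribed, and by the spacing of links it is not used by $\alpha$. The pair of $\beta$ that ends there must therefore be newly exposed. Summing over all signs, the expected number of present joinings of this state is at most
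\[
\prod_{i=1}^k(1+2^{r_i}/N')=(1+o(1))\mu.
\]

Now let $\beta$ belong to another state. Its stubs are not used by $\alpha$. So the last pair of each route is newly exposed and has a prescribed end. Suppose that some route shares a pair with $\alpha$. The first such pair starts at a prevertex $x_j'$ of $\alpha$. The preceding pair is newly exposed, and it must end at one of at most $4\rho$ prescribed prevertices. Summing over the position of this pair, the signs and the states, we get at most $T2^\rho\cdot4\rho^2(N')^{-k-1}=o(\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stuck}]
Let $Y$ count the present successful joinings. Let $Y_2$ count the ordered pairs of them, equal or not, that share a pair. Let $X$ be the largest number of them with no pair shared. Tur\'an's theorem gives $Y^2\le XY_2$, so $(\E Y)^2\le\E X\,\E Y_2$ by Cauchy--Schwarz. By Lemmas~\ref{lem:success} and~\ref{lem:overlap},
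\[
\E Y\ge(1-o(1))Tp\mu,\qquad\E Y_2\le(1+o(1))\mu\,\E Y.
\]
Hence $\E X\ge(1-o(1))Tp\ge n^{0.89}$. Replacing two pairs of $Q$ changes $X$ by at most two, so \eqref{eq:conc} gives $\Pr[X=0]\le\exp(-n^{0.75})$. Adding the failure probability in Lemma~\ref{lem:branch} completes the proof.
\end{proof}

\subsection{Summary}
\begin{proof}[Proof of Proposition~\ref{prop:res}]
There are at most $\exp(n^{0.63})$ data, so a.a.s.\ none is stuck. Suppose this holds, and let $P'$ be tame with $|P\setminus P'|\le n^{0.6}$. Put $D=P\setminus P'$ and $D'=P'\setminus P$. Making the edges of $C\cap D$ virtual gives a tour over $P'$ with at most $n^{0.6}$ virtual edges. We can reduce their number repeatedly, changing at most $n^{0.01}$ edges each time. The tour never has more than $n^{0.6}+n^{0.61}\le n^{0.62}$ edges outside $C$, so we can continue until it is a Hamiltonian cycle of $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
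By Cauchy--Schwarz, Proposition~\ref{prop:res} and \eqref{eq:second},
\[
\Pr_{\pmd}[\text{resilient}]\ge\Pr_{\tmd}[\text{resilient}]^2/\E f_n^2\ge1/4.
\]
Let $X(P')$ be the minimum of $|P\setminus P'|$ over resilient $P$. Applying \eqref{eq:conc} twice, we get first $\E X=O(\sqrt{dn})$ and then $\Pr_{\pmd}[X>n^{0.6}]\le\exp(-n^{0.1})$. A tame pairing with $X\le n^{0.6}$ is Hamiltonian. By Lemma~\ref{lem:first}, the excess condition in the definition of tameness fails with probability at most
\[
\sum_{m>s}m(e^2n^c)^mn^{-\eta m/100}\le\sum_{m>s}n^{-\eta m/200}\le\tfrac12e^{-s}.\qedhere
\]
\end{proof}

\section{Obstructions of least excess}\label{sec:obs}

Put $z_d=(d+1)(d-2)/2$. Let $K_{d+1}'$ be $K_{d+1}$ with one edge subdivided. Both graphs have excess $z_d$. Neither is coverable, since at most one vertex could be the end of a path.

\begin{proposition}\label{prop:obs}
The only simple obstructions of excess at most $z_d$ are $K_{d+1}$ and $K'_{d+1}$.
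\end{proposition}

\begin{proof}[Proof for $d=3$]
Here a graph is coverable if deleting some matching leaves a linear forest. By Lemma~\ref{lem:shape}, our obstruction $H$ arises from a connected loopless cubic multigraph $M$ on two or four vertices by subdividing some edges once. If $M$ has two vertices, then $H$ is $K_4$ minus an edge or $K_{2,3}$. Each of these is coverable, having a Hamiltonian path between two vertices of degree two.

Otherwise $M$ is $K_4$ or a $4$-cycle with two opposite edges doubled. Suppose that $W\subseteq M$ is either a $4$-cycle with all edges subdivided, or a Hamiltonian path with exactly two edges subdivided, and that $M-E(W)$ is a forest. Then $H$ has a matching that covers the four vertices of $M$ and takes exactly one edge from each edge of $W$. On a cycle, each vertex takes the next half-edge. On a path, we take the unsubdivided edge, and each other vertex takes the half-edge pointing towards it. Deleting this matching leaves a linear forest.

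If $M=K_4$ has at least two subdivided edges, take a $4$-cycle through two of them. This cycle, or the cycle minus a suitable edge, serves as $W$. If $M$ has doubled edges, take a $4$-cycle through a subdivided edge from each parallel pair. This cycle, or the cycle minus one of the two undoubled edges, serves as $W$. Only $K_4$ and $K_4'$ remain.
\end{proof}

\begin{proof}[Proof for $d\ge4$]
Give each vertex of the obstruction $H$ the \emph{weight} $\deg v-2\ge0$. The total weight is at most $(d+1)(d-2)$. The \emph{deficiency} of $v$ in a spanning linear forest $L$ is $\max(0,\deg_Hv-d+2-\deg_Lv)$. Call $L$ \emph{optimal} if it minimizes the total deficiency, which is always positive.

Let $u$ be deficient in an optimal $L$, and let $uy$ be one of its at least $d-1$ edges outside $L$. If $y$ lies on another path, it is interior to that path, since otherwise $L+uy$ would be better than $L$. In this case let $w$ be either neighbor of $y$ in $L$. If $y$ lies on the path of $u$, let $w$ be the vertex after $y$ in the direction of $u$. The \emph{exchange} $L+uy-yw$ is a linear forest. By optimality of $L$, it is optimal and $w$ is deficient in it. So $w$ is heavy, and it has degree $d$ if it is interior in $L$.

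\emph{Step 1: a deficient vertex is never isolated in an optimal forest.} Suppose $u$ is. Its neighborhood $Y$ consists of interior vertices of $q\ge1$ paths. No two of them are consecutive, or we could insert $u$ between them. Hence the set $Y^*$ of their neighbors in $L$ is disjoint from $Y$ and has at least $|Y|+q$ elements, of which at most $2q$ are ends. The weight of $\{u\}\cup Y\cup Y^*$ is at least
\[
(d-3)+(d-1)+(d-1+q)(d-2)-2q=(d+1)(d-2)+q(d-4).
\]
So $d=4$ and equality holds throughout. In particular, the interior vertices of degree three are exactly those of $Y$, and $Y^*$ contains an end $w$. An exchange makes $w$ isolated and deficient without changing the set of interior vertices. By the same argument, all three neighbors of $w$ then lie in $Y$. But a vertex of $Y$ is adjacent only to $u$ and to its two neighbors in $L$, so $w$ has just one neighbor in $Y$. This is a contradiction.

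It follows that every deficient vertex has degree $d$, and that the vertex $w$ in any exchange is interior and has degree $d$.

\emph{Step 2: all neighbors of a deficient vertex $u$ lie on its own path.} Suppose that $j\ge1$ of them do not. Exchanges give at least $j+1$ vertices of degree $d$ on other paths, and $d-1-j$ on the path of $u$. Together with $u$, these account for all the weight, so every vertex has degree $2$ or $d$. The $j$ neighbors have degree at least three, and hence degree $d$. Together with their neighbors in $L$, they give at least $j+2$ vertices of degree $d$ on other paths. This makes $d+2$ in all, which is too many.

\emph{Step 3: rotations.} Take a path of an optimal forest from $v_0$ to a deficient vertex. Exchanges are now P\'osa rotations that fix $v_0$. Let $S$ be the set of all ends that they can reach. Every vertex of $S$ has degree $d$, so $|S|\le d+1$. A rotation replaces $yw$ by $yu$, where $u,w\in S$. It therefore preserves the number of path edges inside $S$, and hence the number $b$ of maximal runs of $S$ along the path. It also preserves, for each $y\notin S$, the number of path edges from $y$ to $S$.

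When $u\in S$ is the end of the path, the successors of its $d$ neighbors all lie in $S$. So $|S|\ge d$, and at most $|S|-b$ of these neighbors lie in $S$. Thus at least $|S|(d-|S|+b)$ edges leave $S$. Exactly $2b-1$ of them are on the path, and the others end at vertices of the path. The weight of a path vertex outside $S$ is its number of non-path edges, less one in the case of $v_0$. So the weight outside $S$ is at least
\[
|S|(d-|S|+b)-2b.
\]
If $|S|=d$, this gives $(d-2)b\le d-2$. If $|S|=d+1$, it gives $(d-1)(b-1)-2\le0$. In both cases $b=1$.

Every vertex of $N(S)$ has a path edge to $S$, so $N(S)$ is a single vertex $y$. If $|S|=d$, then $S\cup\{y\}$ spans $K_{d+1}$. If $|S|=d+1$, then $y$ has weight zero. By parity both of its edges go to $S$, and $S\cup\{y\}$ spans $K'_{d+1}$. By minimality, $H$ is one of these two graphs.
\end{proof}

\section{Large degrees}\label{sec:large}

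\subsection{Sparse graphs}

\begin{lemma}\label{lem:cover}
Let $B\subseteq S$ be vertex sets in a graph, and let $m>0$ satisfy $m^2\ge2|S|$. Suppose each vertex of $B$ has at least $|B|+m$ neighbors in $S$. Then there are at most $|S|/m$ disjoint paths within $S$ whose interiors cover $B$.
\end{lemma}
\begin{proof}
Consider linear forests within $S$ that contain $B$, have all their ends in $B$, and have no two consecutive vertices outside $B$. Choose one, $L$, with the least number $q$ of paths and then the fewest vertices. Let $u$ be an end. Orient its path towards $u$, and the other paths arbitrarily.

No end of another path is adjacent to $u$, so each neighbor $y$ of $u$ on $L$ has a successor $y^+$. If $y^+\notin B$, adding $uy$ and deleting the vertex $y^+$ would contradict the choice of $L$. So $u$ has at most $|B|$ neighbors on $L$, and at least $m$ in $S\setminus V(L)$. Ends of different paths have no common neighbor in $S\setminus V(L)$, so $q\le|S|/m$. Since $2q\le m$, we can extend all the ends by distinct new vertices.
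\end{proof}

\begin{proposition}\label{prop:sparse}
For each $0<\theta\le10^{-3}$ there are $d_0,\alpha_0>0$ such that for $d_0\le d\le\alpha_0n$,
\begin{align}
\Pr_{\umd}[\text{$2$-connected},\,H_n=0]&\le e^{O(d^2)}(d/n)^{(1+\theta)d^2/2},\label{eq:sp1}\\
\Pr_{\umd}[H_n=0]&\le e^{O(d^2)}(d/n)^{(1/2-3\theta)d^2},\label{eq:sp2}\\
\Pr_{\umd}[\text{not $2$-connected}]&\ge e^{-O(d^2)}(d/n)^{d(d+1)/2}.\label{eq:sp3}
\end{align}
\end{proposition}

\begin{proof}
In $\pmd$, the first $d+1$ vertices span $K_{d+1}$ with probability at least $(d!)^{d+1}(dn)^{-d(d+1)/2}$. Applying \eqref{eq:simple} to the remaining vertices gives \eqref{eq:sp3}.

For the upper bounds, put $\beta=\theta/(4\Lambda+4)$ and $\gamma=\beta\theta/2$, and define $\delta$ by $4e(2\delta)^{\gamma/2}=1/10$. Put $\delta'=\delta/2\Lambda$. Let $\kappa=(1+\theta)/2$ for \eqref{eq:sp1} and $\kappa=1/2-3\theta$ for \eqref{eq:sp2}. Consider the properties
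\begin{enumerate}[(a)]
\item $e(S)\le\kappa d^2+\gamma d|S|$ whenever $|S|\le2\delta n$;
\item any two disjoint sets of size at least $\delta'n$ are joined by an edge.
\end{enumerate}
In $\pmd$, expose in turn the partners of the prevertices of a set $S$ of size $t\le2\delta n$. Each lands in $S$ with conditional probability at most $2t/n$, so $\Pr[e(S)\ge m]\le4^{dt}(t/n)^m$. As $(t/d)^{\kappa d^2}\le e^{dt}$, property (a) fails with probability at most
\[
(d/n)^{\kappa d^2}\sum_{1\le t\le2\delta n}\Big[\frac{en}t(4e)^d\Big(\frac tn\Big)^{\gamma d}\Big]^t\le(d/n)^{\kappa d^2}.
\]
A similar exposure shows that (b) fails with probability at most $4^n\exp(-\delta'^2dn/2)\le(d/n)^{d^2}$. By \eqref{eq:simple}, it now suffices to show that a simple $d$-regular graph $G$ satisfying (a) and (b) is Hamiltonian. For $\kappa=(1+\theta)/2$ we may also assume that $G$ is $2$-connected.

\emph{The dense part.} Let $S$ maximize $e(S)-\beta d|S|$ subject to $|S|\le2\delta n$. Then $\beta d|S|\le e(S)$, so (a) gives
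\[
e(S)\le\frac{\kappa d^2}{1-\theta/2}\le(1/2+\theta)d^2,\qquad|S|\le d/\beta\le\delta n.
\]
By maximality,
\begin{equation}\label{eq:max}
e(U)+e(U,S)\le\beta d|U|\qquad\text{if $U\cap S=\emptyset$ and $|U|\le\delta n$.}
\end{equation}
Let $A$ be the set of vertices of $S$ with at least $(1-\theta)d$ neighbors in $S$, and put $a=|A|$. Then $a\le2e(S)/((1-\theta)d)\le(1+4\theta)d$. By \eqref{eq:max}, every vertex outside $A$ has at least $\theta d$ neighbors outside $S$.

We claim that there are at most $1+1/\beta\theta$ disjoint paths whose interiors cover $A$ and lie in $S$. If $a\le(1-2\theta)d$, this follows from Lemma~\ref{lem:cover} with $m=\theta d$. This case always applies when $\kappa=1/2-3\theta$.

Otherwise $G$ is $2$-connected. Since $e(A)\ge(1-\theta)da-e(S)$, the number of non-adjacent pairs in $A$ is at most
\[
(a-d)^2/2+\theta da+\theta d^2\le3\theta d^2.
\]
Let $A_1$ consist of the vertices of $A$ with at least $d/5$ non-neighbors in $A$. Then $|A_1|\le0.03d$, and each vertex of $A_1$ has at least $0.19d$ neighbors in $S\setminus A$. The set $A_0=A\setminus A_1$ induces a Hamilton-connected graph, by Ore's theorem. By $2$-connectivity, two disjoint edges leave $A_0$. So some path $P_0$ has interior exactly $A_0$. If an end of $P_0$ lies in $A_1$, extend it by a new vertex of $S\setminus A$. Applying Lemma~\ref{lem:cover} to $A_1\setminus V(P_0)\subseteq S\setminus V(P_0)$ with $m=\theta d$ proves the claim.

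\emph{Expansion of the rest.} Let $Z$ be a nonempty set in which every vertex has at least $\theta d/2$ neighbors in $Z\setminus S$. We show that $G[Z]$ is a $\Lambda$-expander. For $X\subseteq Z$, let $U=(X\cup N(X))\cap Z\setminus S$. Then $e(U)+e(U,S)\ge\theta d|X|/4$, so \eqref{eq:max} gives
\[
|U|\ge\min\big(\delta n,(\Lambda+1)|X|\big).
\]
Taking $X=Z$ shows that $|Z|\ge\delta n$, so (b) gives the second condition for an expander. The display gives the first condition for $|X|\le\delta n/(\Lambda+1)$. For larger $X$ with $|X|<|Z|/2\Lambda$, property (b) gives $|N(X)\cap Z|\ge|Z|-2|X|\ge\Lambda|X|$.

\emph{Completing the cycle.} Let $Z$ be the set of vertices that are not interior to our paths. Initially every vertex of $Z$ has at least $\theta d$ neighbors in $Z\setminus S$. While there are at least two paths, take a shortest path in $G[Z]$ between ends of two different ones. It contains no other ends, so we can use it to merge the two. Its vertices leave $Z$. Since it is a shortest path, each remaining vertex loses at most three neighbors. For $d\ge d_0$ the total loss is less than $\theta d/2$, so $G[Z]$ stays a $\Lambda$-expander, and in particular stays connected. When at most one path remains, Theorem~\ref{thm:exp} completes a Hamiltonian cycle.
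\end{proof}

\subsection{Dense graphs}

\begin{proposition}\label{prop:dense}
If $d/n\to\alpha\in(0,1/3]$, then
\[
\Pr_{\umd}[\text{$2$-connected},\,H_n=0]\le e^{-\Omega(n^2)}\Pr_{\umd}[\text{disconnected}].
\]
\end{proposition}
\begin{proof}
Let $h(t)=-t\log t-(1-t)\log(1-t)$, and for $y\ge\alpha$ put $\phi(y)=\frac12y^2h(\alpha/y)$. By \eqref{eq:enum}, for $y>\alpha$ the number of $d$-regular graphs on $yn+O(1)$ vertices is $\exp((\phi(y)+o(1))n^2)$, subject to parity. So there are at least $\exp((\Phi-o(1))n^2)$ disconnected graphs, where
\[
\Phi=\max_{\alpha\le y\le1-\alpha}\big(\phi(y)+\phi(1-y)\big).
\]

Apply Theorem~\ref{thm:klos}, with $\alpha/2$ in place of $\alpha$, to a $2$-connected non-Hamiltonian graph. The partition cannot consist of just one or two parts of type~i), since two such parts would be joined by two disjoint edges.

We count the graphs with any other kind of partition, ignoring factors $\exp(\xi'n^2)$ where $\xi'\to0$ as $\xi\to0$. Such factors cover the choice of the partition, of the edges between parts, and of the edges inside the two sides of a part of type~ii). A part of size $yn$ contains $(\alpha y/2+O(\xi)+o(1))n^2$ edges. For type~i), they can be chosen in at most $\exp(\phi(y)n^2)$ ways. For type~ii), they are chosen among at most $y^2n^2/4$ pairs, which gives $\exp(2\phi(y/2)n^2)$ ways. In the limit $\xi\to0$, the exponent is therefore either $2\phi(1/2)$, or a sum $\sum\phi(y_i)$ of at least three terms with $y_i\ge\alpha$ and $\sum y_i=1$. By compactness, it suffices to show that each such exponent is less than $\Phi$.

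Since $h(t)/t$ is strictly decreasing, $\phi(y)/y$ is strictly increasing. So merging terms strictly increases the sum, which settles the case of three or more terms. For the other case,
\[
\phi''(y)=\log(1+t)-t/2,\qquad\text{where }t=\alpha/(y-\alpha).
\]
At $y=1/2$ we have $0<t\le2$, so $\phi''(1/2)>0$. Thus $y=1/2$ is a strict local minimum of $\phi(y)+\phi(1-y)$, and $2\phi(1/2)<\Phi$.
\end{proof}

\section{Main results}\label{sec:proofs}

We will use the following consequence of Lemma~\ref{lem:first}, valid for $d\le n^c$. The expected number of subgraphs $H$ of $\pmd$ with $\ex(H)\ge z\ge1$ and $e(H)\le\min(6\ex(H),2n^c)$ is at most
\begin{equation}\label{eq:tail}
\sum_{j\ge z}6j(e^2n^c)^{6j}(2n^{c-1})^j\le2n^{-0.9z}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The second assertion follows from \eqref{eq:sp2} and \eqref{eq:sp3}, since $\theta$ is arbitrary.

Now fix $d$, so that $\Pr_{\pmd}[\text{simple}]$ is bounded below. Consider simple obstructions with at most $n^c$ edges and excess greater than $z_d$. By Lemma~\ref{lem:shape}, they satisfy $e(H)\le6\ex(H)$. Use \eqref{eq:tail} for excess at least $2(z_d+1)$, and Lemma~\ref{lem:first} for the finitely many other cases. This shows that one is present with probability $O(n^{-z_d-1})$. Theorem~\ref{thm:local} and Proposition~\ref{prop:obs} now give
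\begin{equation}\label{eq:fixed}
\Pr_{\umd}[\text{$H_n=0$ and there is no copy of $K_{d+1}$ or $K'_{d+1}$}]=O(n^{-z_d-1}).
\end{equation}
A copy of either graph prevents $2$-connectivity when $n>d+2$.

Conditioning on a bounded simple set of pairs does not change the limiting probability that $\pmd$ is simple. So we have the standard formula (see \cite{Wor}) that the expected number of copies of a fixed graph $H$ in $\umd$ is asymptotic to
\[
\frac{n^{v(H)}\prod_v[d]_{\deg v}}{|\Aut H|\,(dn)^{e(H)}}.
\]
For $K_{d+1}$ this equals $(d!)^{d+1}n^{-z_d}/((d+1)!\,d^{d(d+1)/2})$. For $K'_{d+1}$, which has $2(d-1)!$ automorphisms, it is $(d^3-d)/2$ times as large. The union of two distinct copies has excess greater than $z_d$, so the expected number of pairs of copies is $O(n^{-z_d-1})$. Hence the probability that some copy is present is asymptotic to the expected number of copies.
\end{proof}

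\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is trivial. For the second, we show that
\begin{equation}\label{eq:goal}
\Pr_{\umd}[\text{$2$-connected},\,H_n=0]=O(1/n)\Pr_{\umd}[\text{not $2$-connected}].
\end{equation}
For $d\ge n/3$, the left side is zero by Theorem~\ref{thm:jackson}. For $d<n/3$ a disconnected $d$-regular graph exists, so we may assume that $n$ is large.

Take $\theta=10^{-3}$ in Proposition~\ref{prop:sparse}. After increasing $d_0$ and decreasing $\alpha_0$, the ratio of the two probabilities for $d_0\le d\le\alpha_0n$ is at most
\[
e^{O(d^2)}(d/n)^{(\theta d^2-d)/2}\le(d/n)^d\le1/n.
\]
For $\alpha_0n\le d<n/3$, pass to subsequences along which $d/n$ converges and apply Proposition~\ref{prop:dense}. For each of the finitely many $d<d_0$, \eqref{eq:goal} follows from \eqref{eq:fixed} and the count of copies after it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
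Take $c'=c/2$ and put $y=\lfloor d/2\rfloor-1$. Call a vertex \emph{trapped} if it has at most one neighbor other than itself. A trapped vertex prevents Hamiltonicity. Let $\mu_j$ be the expected number of trapped vertices with $j$ non-loop edges, where $j\equiv d\pmod2$. Uniformly in $d$ and $j$,
\[
\mu_0\sim n(d-1)!!\,(dn)^{-d/2},\qquad\mu_j\sim n^2\binom dj(d-j-1)!!\,[d]_j\,(dn)^{-(d+j)/2}\quad(j\ge1).
\]
Thus $\mu_2\sim\binom d2\mu_0$, and $\mu_{j+2}/\mu_j=O(d^2/n)$ for $j\ge1$. So $\sum_j\mu_j$ is asymptotic to the expression in the theorem, which is at least $n^{-1.1y}$.

An obstruction with only one heavy vertex forces that vertex to be trapped. An obstruction with at least two heavy vertices has excess at least $d-3$. When $d=4$ it has excess at least two. Indeed, otherwise it has exactly two heavy vertices, both of degree three, and one non-loop edge at each (a single edge if they are adjacent) shows that it is coverable. Since $\max(2,d-3)\ge3y/2$, Theorem~\ref{thm:local} and \eqref{eq:tail} show that
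\[
\Pr_{\pmd}[\text{$H_n=0$ and no vertex is trapped}]\le2n^{-1.35y}+\exp(-n^c)=o\Big(\sum_j\mu_j\Big).
\]

It remains to bound the expected number of pairs of trapped vertices with $j\le2$. For each of the two vertices take its loops and, if $j=2$, its double edge. The union has minimum degree at least two, at most $2d$ edges, and excess at least $\max(2,d-3)$. It also determines the two vertices. By \eqref{eq:tail}, the expected number of such pairs is $O(n^{-1.35y})$. Hence some vertex is trapped with probability $(1+o(1))\sum_j\mu_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bridge}]
A connected cubic graph is $2$-connected exactly when it has no bridge. By \eqref{eq:fixed}, the bridgeless connected non-Hamiltonian graphs make up a fraction $O(n^{-3})$ of all labeled cubic graphs.

To construct graphs with a bridge, choose six vertices and a $2$-connected cubic graph on the other $n-6$. Subdivide one of its edges by one of the six vertices, and join that vertex to the vertex of degree two in a copy of $K_4'$ on the other five. By Theorem~\ref{thm:rate} and \eqref{eq:enum}, this gives $\Omega(n^7g_3(n-6))=\Omega(n^{-2}g_3(n))$ connected graphs with exactly one bridge. None is Hamiltonian, and the labeled statement follows.

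A family $\mathcal B$ of cubic graphs that is closed under isomorphism contains $(g_3(n)/n!)\,\E[|\Aut G|\mathbf 1_{\mathcal B}]$ isomorphism classes. This expectation is $\Omega(n^{-2})$ for connected graphs with a bridge. By Lemma~\ref{lem:aut}, it is $O(n^{-3})$ for $2$-connected non-Hamiltonian graphs.
\end{proof}

\appendix
\section{Automorphisms of random cubic graphs}\label{sec:aut}

The proof below is a first moment count of the kind used in \cite{Bol82,MW} to show that random regular graphs are asymmetric.

\begin{lemma}\label{lem:aut}
For $G\sim\mathscr G_{n,3}$ and any event $\mathcal B$, we have $\E[|\Aut G|\mathbf 1_{\mathcal B}]=O(\Pr[\mathcal B]+n^{-3})$.
\end{lemma}
\begin{proof}
Let $N_t$ be the number of automorphisms that move exactly $t$ vertices. We first show that $\E N_t\le(Kn^{-1/4})^t$ for an absolute constant $K$. In this argument we omit factors of the form $O(1)^t$.

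Fix one of the at most $2^t$ cycle types, with $c_\ell$ cycles of length $\ell\ge2$. Since $c_\ell!\ge t^{c_\ell}e^{-t}$, there are at most $n^tt^{-(c_2+\dots+c_5)}$ permutations $\pi$ of this type. Suppose $\pi$ is an automorphism, with $i$ edges inside its support and $j$ edges leaving it, so that $2i+j=3t$. By comparison with $\mathscr P_{n,3}$, any prescribed $i+j$ edges are present with probability at most $n^{-i-j}$.

We specify these edges by one representative from each orbit under $\pi$. The first ends of the representatives, taken in the support, can be chosen in $O(1)^t$ ways. There are at most $j/2$ orbits of edges leaving the support, each with at most $n$ choices for the second end. An edge joining opposite points of an even cycle of $\pi$ is determined by its first end. Any other edge inside the support has an orbit at least as long as the cycles of both its ends. So there are at most $\frac32\sum_\ell c_\ell$ such orbits, each with at most $t$ choices for the second end.

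The total exponent of $n$ is $t+j/2-i-j=-t/2$. The total exponent of $t$ is at most
\[
\frac32\sum_\ell c_\ell-\sum_{\ell\le5}c_\ell\le\frac14\sum_\ell\ell c_\ell=\frac t4.
\]
Since $t\le n$, this proves the bound on $\E N_t$. Hence $\sum_{t\ge12}\E N_t=O(n^{-3})$.

Let $V^*$ be the set of vertices moved by some automorphism. A uniform automorphism moves each vertex of $V^*$ with probability at least $1/2$. So at least a third of all automorphisms move at least $|V^*|/4$ vertices. Considering the cases $|V^*|<48$ and $|V^*|\ge48$, we get $|\Aut G|\le48!+3\sum_{t\ge12}N_t$, and the lemma follows.
\end{proof}

\end{document}
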